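# Arbitrary Central Limit Behavior at the Edge of Chaos in the $z$-Logistic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which distributions can be limits of sums of iterates of $x_{t+1}=1-a|x_t|^z$ when the Feigenbaum–Coullet–Tresser point is approached under Huberman–Rudnick scaling, that is, with $2^n$ chaotic bands, $T=4^n$ summands and sufficiently long discarded transients. For every real $z>1$, we prove that all probability distributions occur. Each is obtained on chaotic attractors, at parameters arbitrarily close to the band-merging points. In particular, the $q$-Gaussian with $q=1+2/(z+1)$ proposed by Saberi, Tirnakli and Tsallis is a genuine limit law. So is every other $q$-Gaussian, for the same $z$ and the same scaling. The scaling therefore determines no relation between $q$ and $z$.

## I. INTRODUCTION

The logistic map is the standard model of the period-doubling route to chaos. Allowing its maximum to have any real order gives the $z$-logistic map

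$$x_{t+1}=f_a(x_t)=1-a|x_t|^z\qquad(z>1;\ 0<a\le2;\ x_t\in[-1,1]).\tag{1}$$

Its period doublings accumulate at the Feigenbaum–Coullet–Tresser point $a_c(z)$. As $a$ decreases to $a_c$, chaotic attractors with $2,4,8,\dots$ bands appear.

Simulations of sums of iterates near $a_c$ have produced histograms resembling $q$-Gaussians [2–4]. Saberi, Tirnakli and Tsallis [1] proposed that the limit law has index

$$q(z)=1+\frac{2}{z+1},\tag{2}$$

on the basis of a moment heuristic and numerical data. The formula has since been used in [5]. Grassberger [6] disputed the earlier fits, and Díaz-Ruelas, Fuentes and Robledo [7] interpreted them as a crossover to the Gaussian. Rigorous $q$-Gaussian limits are known for specially designed stochastic processes [8], but we know of no proof that they occur for (1).

Here we identify the whole set of limit laws compatible with the scaling used in [1]: it consists of all probability laws on the line. This realizes (2) rigorously for every $z>1$, and also shows that (2) is not singled out. Arbitrary limit laws are known in ergodic theory when the observable may be chosen freely [9]. In our setting the observable is always $x$, the number of summands is prescribed, and only the parameter is adjusted, by an arbitrarily small amount.

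## II. CENTRAL LIMIT BEHAVIOR

Let $x_0$ be random with a density on $[-1,1]$, for instance the uniform one. After discarding $\tau$ iterates, one records $S_T(x_\tau)$, where

$$S_T(x)=\sum_{t=1}^{T}f_a^t(x).\tag{3}$$

The $q$-Gaussian has density proportional to $[1+(q-1)\beta y^2]^{1/(1-q)}$ for $1<q<3$, and is the Gaussian for $q=1$. In [1,3,4] the parameter and the number of summands are coupled by the Huberman–Rudnick law [10],

$$a-a_c\asymp\delta_F^{-n},\qquad T=4^n,\tag{4}$$

where $\delta_F$ is the Feigenbaum constant. The first relation expresses that the attractor has about $2^n$ bands. We work directly with the number of bands, which makes sense for every real $z$.

Put $g_0=f_a$ and $l_j=-g_j(1)$. If $0<l_j\le g_j(l_j)$ and $g_j^2(l_j)\le l_j$, define

$$g_{j+1}(y)=-g_j^2(l_jy)/l_j .$$

This is again an even unimodal self-map of $[-1,1]$ with maximum $g_{j+1}(0)=1$. If $g_n$ is defined, $a$ is called *$n$ times renormalizable*, and

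$$g_n(y)=f_a^{2^n}(\Lambda y)/\Lambda,\qquad \Lambda=(-1)^nl_0\cdots l_{n-1}.$$

We call $a$ a *band parameter of order $n$* if, in addition, $g_n$ is topologically mixing on its core $[-l_n,1]$. The attractor then consists of $2^n$ bands.

The itinerary of a point records whether its successive iterates lie to the left ($L$) or right ($R$) of $0$. Itineraries are ordered lexicographically, with $L<R$ reversed after an odd number of $R$'s. Let $\mathcal K(a)$ be the kneading sequence of $g_n$, that is, the itinerary of $1$. A band parameter $b$ is *accessible* if it is an endpoint of an interval of $n$ times renormalizable parameters in which parameters with $\mathcal K(a)<\mathcal K(b)$ accumulate at $b$.

For all $z$ and $n$ there is an interval of $n$ times renormalizable parameters on which $l_n$ runs from $0$ to $1$ [11,12]. The first parameter in it with $l_n=1$ is a band-merging point, and it is an accessible band parameter. In fact, monotonicity and density of hyperbolicity make every band parameter accessible. These properties are classical for $z=2$ and are proved for all $z>1$ in a recent preprint of Smania [13]. Our proofs do not use them.

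**Theorem.** *Fix $z>1$ and let the following be given:*

- *accessible band parameters $b_n$ of order $n$, and tolerances $\varepsilon_n>0$;*
- *multiples $T_n$ of $2^{n+1}$ with $T_n/(n2^n)\to\infty$, for example $T_n=4^n$;*
- *any probability law $\nu$ on $\mathbb R$.*

*Then there are parameters $a_n$ and constants $A_n\in\mathbb R$, $B_n>0$ with the following properties.*

*(i) $|a_n-b_n|<\varepsilon_n$, and $a_n$ is a band parameter of order $n$. The map $f_{a_n}$ has an absolutely continuous invariant probability measure with positive Lyapunov exponent.*

*(ii) For every initial density there are $\tau_n^0$ such that, for all choices $\tau_n\ge\tau_n^0$, the sums at $a=a_n$ satisfy*

$$\frac{S_{T_n}(x_{\tau_n})-A_n}{B_n}\ \longrightarrow\ \nu\quad\text{in distribution}.\tag{5}$$

*The same holds with no transient if $x_0$ is drawn from the invariant measure.*

*(iii) The moments in (5) converge for every order at which $\nu$ has a finite absolute moment.*

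**Corollary.** *For every $z>1$ and every $1\le q<3$, the $q$-Gaussian is a limit law of sums of $4^n$ iterates on chaotic attractors with $2^n$ bands. For $q<2$, which includes (2), the sums may be centered at their ensemble mean, as in [1].*

The last assertion follows from (iii). Since $\varepsilon_n$ is arbitrary, the $a_n$ obey (4) whenever the $b_n$ do, with the same prefactor. For $z=2$, the validity of (4) for the $b_n$ follows from Feigenbaum universality [14].

The proof has two parts. Section III finds periodic orbits whose sums form a long, almost exact arithmetic progression. Section IV makes the invariant measure of a nearby chaotic map distribute its mass among these orbits with prescribed weights.

## III. RELATION BETWEEN SUMS AND PERIODIC ORBITS

Fix a band parameter $b$ of order $n$, and write $f=f_b$, $g=g_n$, $l=l_n$ and $P=2^{n+1}$. In this section the constants $C,c>0$ and $\theta\in(0,1)$ depend only on $z$.

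Let $p>0$ be the positive fixed point of $g$. Mixing implies that $l>p$, since otherwise $[-l,p]$ and $[p,1]$ would be exchanged. It also implies that the orbit of $1$ never meets $0$, and that distinct points have distinct itineraries.

We begin with a form of the usual real bounds [12] that is valid for all real $z>1$.

**Lemma 1.** *One has $|g'|\le C$ on $[-1,1]$, $p\ge c$ and $|\Lambda|\ge c^n$.*

*Proof.* Write $g_j(x)=y$ as $|x|^z=F_j(y)$. Then

$$F_0(y)=\frac{1-y}{b},\qquad F_{j+1}(y)=l_j^{-z}F_j\big(F_j(-l_jy)^{1/z}\big).$$

Put $Y_0=\infty$ and $Y_j=1/l_{j-1}$. By induction, $F_j$ is defined and decreasing on $(-Y_j,Y_j)$, has nonnegative Schwarzian derivative there, and satisfies $F_j(-1)^{1/z}<Y_j$. The last property makes the next composition well defined. It propagates because $F_{j+1}(-1)<l_j^{-z}F_j(0)<l_j^{-z}$.

Let $j<n$ and $s=g_j(l_j)\in[l_j,1)$. The function $F_j$ contracts cross-ratios. It sends $-l_j,s,1$ to $1,l_j^z,0$, and is negative on $(1,Y_j)$. Therefore

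$$\frac1{1-l_j^z}\le\frac{(1+l_j)(Y_j-s)}{(s+l_j)(Y_j-1)}\le\frac{1+l_j}{2l_j}\left(1+\frac{1-l_j}{1-l_{j-1}}\right),$$

with $l_{-1}=0$. If $l_j\ge\max(1/2,l_{j-1})$, the right side is at most $3$, so $z(1-l_j)\ge1-l_j^z\ge1/3$. By induction, $l_j\le1-1/(3z)$ for all $j<n$.

Thus $Y_j\ge1+c$ for $j\le n$. Since $|F_j'|^{-1/2}$ is positive and concave, $F_j$ has bounded distortion on $[-1,1]$. It maps $[-l_j,1]$ onto $[0,1]$, so $|g_j'(x)|\le C|x|^{z-1}$. For $j<n$ this gives

$$1<g_{j+1}(0)-g_{j+1}(1)\le\max|g_{j+1}'|\le C^2l_j^{z-1},$$

whence $l_j\ge c$. Finally, $1-p=g(0)-g(p)\le Cp$. ∎

Let $\psi$ be the inverse of $g|_{[0,1]}$, and set $J=(-p,p)$ and $p_*=\psi(-p)<1$. The maps

$$\phi_1=\psi\circ\psi,\qquad\phi_0=-\phi_1$$

are inverse branches of $G=g^2$. They send $\bar J$ into $(0,p]$ and $[-p,0)$, respectively. For a binary word $w=w_0\cdots w_{m-1}$, put $\Phi_w=\phi_{w_0}\circ\cdots\circ\phi_{w_{m-1}}$. Each infinite binary sequence $\omega$ codes a unique point $\pi(\omega)\in\bar J$ with $\pi(\omega)=\phi_{\omega_0}(\pi(\sigma\omega))$, where $\sigma$ is the shift. Let $\xi=\pi(0^\infty)$ be the fixed point of $\phi_0$.

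Call a word or sequence *admissible* if it does not contain $11$. Let $K$ be the set of points with admissible codes, and let $K_e$ be the part whose codes begin with $e\in\{0,1\}$.

Take $C_1\ge1$, depending only on $z$, with $|G'|\le C_1$. For $x\in K$, one of $G(x),G^2(x)$ is negative, whereas $G(\pm p)=p$. Hence $|x|\le(1-C_1^{-2})p$. Applying this to $G(x)$, and using $G(0)=-l<-p$, gives $|x|\ge C_1^{-3}p$. It follows that admissible codes first differing at place $m$ satisfy

$$|\pi(\omega)-\pi(\omega')|\ge2p\,C_1^{-m-3}.\tag{6}$$

We now pass to the slit plane $\Omega=\mathbb C\setminus(\mathbb R\setminus J)$, which is the image of the unit disc under $y=2p\zeta/(1+\zeta^2)$. Let $d$ be its hyperbolic distance and $\mathbb B_r=\{y:d(0,y)\le r\}$. Then $|y|\le p\sinh d(0,y)$, with equality on the imaginary axis. Also $K\subset\mathbb B_{r_0}$ for some $r_0=r_0(z)$.

Up to scaling, $\phi_e$ is a composition of $P$ branches $x\mapsto\pm((1-x)/b)^{1/z}$, each of which sends nonreal points to nonreal points. So $\phi_e$ maps $\Omega$ holomorphically into $\mathbb C\setminus(\mathbb R\setminus J_e)$, where $J_e$ is one half of $J$. After division by $p$, these domains are independent of $n$. By the Schwarz–Pick lemma, $\phi_e$ never expands $d$, and it contracts by a factor $\theta$ wherever its value lies in $\mathbb B_{3r_0+2}$. Consequently,

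$$d\big(\Phi_w(y),\pi(w0^\infty)\big)\le C\theta^{|w|}\qquad(y\in\mathbb B_{r_0+2},\ w\text{ admissible}).\tag{7}$$

For $y\in\Omega$, let $\chi_0(y)=\Lambda y,\ \chi_1(y),\dots,\chi_P(y)=\Lambda\phi_e(y)$ be the successive preimages under $f$. Only the last depends on $e$. Define

$$V=\sum_{s=0}^{P-1}\chi_s,\qquad H(y)=\sum_{i\ge0}\big[V(\phi_0^i(y))-V(\xi)\big],\qquad\Delta(y)=H(y)-H(-y).$$

This is the usual cohomological reduction of an observable. It concentrates all fluctuations of periodic sums in the single function $\Delta$.

**Lemma 2.** *The function $\Delta$ is holomorphic on $\Omega$, and*

$$|\Delta(y)-2\Lambda y|\le CP\,(1+d(0,y))\,(1+|\Lambda y|)^{1/z}.\tag{8}$$

*If $\sigma^k\omega=\omega$, $\omega$ is admissible, $y_i=\pi(\sigma^i\omega)$ and $T=kP$, then*

$$S_T(\Lambda y_0)=kV(\xi)+\sum_{0\le i<k,\ \omega_i=1}\Delta(y_i).\tag{9}$$

*Proof.* Since $b\ge1$, a preimage of $x$ has modulus at most $(1+|x|)^{1/z}$. Hence all strict backward iterates of $\Lambda y$ have modulus at most $C(1+|\Lambda y|)^{1/z}$. In particular $|V|\le CP$ on $\mathbb B_{r_0+2}$, so $|V(y)-V(\xi)|\le CP\,d(y,\xi)$ when $d(y,\xi)\le1$.

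If $d(y,\xi)\ge1$, then $\phi_0$ decreases this distance by at least $1-\theta$, because it contracts the first unit segment of the geodesic from $\xi$ to $y$. After $C(1+d(0,y))$ steps, the terms of $H$ are therefore dominated by a geometric series with sum at most $CP$. This proves locally uniform convergence. Separating the first term $\chi_0=\Lambda y$ gives (8).

For (9), observe that $S_T(\Lambda y_0)=\sum_{i<k}V(y_i)$ and $V-V(\xi)=H-H\circ\phi_0$. By periodicity,

$$S_T(\Lambda y_0)-kV(\xi)=\sum_{i<k}\big[H(y_i)-H(\phi_0(y_{i+1}))\big].$$

The point $\phi_0(y_{i+1})$ equals $y_i$ if $\omega_i=0$, and $-y_i$ if $\omega_i=1$. ∎

The terms of $V$ have alternating orientations and may cancel heavily, so $\Delta$ may be very small on $K$. We need to control its variation relative to its own size. The tool is a version of the two-constants theorem [15].

**Lemma 3.** *Let $r\ge r_0+2$ and $0<m\le M$. Suppose $F$ is holomorphic on $\Omega$, with $|F|\le M$ on $\mathbb B_r$ and $|F|\le m$ on $K_0$ or on $K_1$. Then*

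$$|F|\le m^{\eta}M^{1-\eta}\quad\text{on }\mathbb B_{r-1},\qquad\eta=ce^{-r}.$$

*Proof.* Work in the coordinate $\zeta$, in which $\mathbb B_r$ is the disc of radius $t=\tanh(r/2)$. Form a random code from the block $e0$ followed by independent, equally likely blocks $00$ and $10$. Let $\gamma$ be the law of the resulting point of $K_e$. By (6), $\gamma$ gives mass at most $C\varepsilon^{c}$ to any disc of radius $\varepsilon$. Its Green potential $\mathcal U$ in $\mathbb B_r$ is thus bounded by a constant $C_2$ independent of $r$ and $n$.

The Green function is at least $\frac18(1-|\zeta|/t)(1-|\zeta'|/t)$. Hence $\mathcal U\ge ce^{-r}$ on $\mathbb B_{r-1}$. The function

$$\log(|F|/M)+(\mathcal U/C_2)\log(M/m)$$

is subharmonic off the support of $\gamma$. Its upper limits on that support and on $\partial\mathbb B_r$ are nonpositive. The maximum principle finishes the proof. ∎

Put $\alpha=\max_{K_1}|\Delta|$. The next estimate is in the spirit of Markov inequalities on Cantor sets [16].

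**Lemma 4.** *For large $n$ one has $\alpha>0$, and there is an integer $m_1\le Cn$ with the following property. If two admissible codes begin with $1$ and share their first $m_1+m$ symbols, then*

$$|\Delta(\pi(\omega))-\Delta(\pi(\omega'))|\le C\theta^m\alpha.\tag{10}$$

*Proof.* Let $\kappa=2z/(z-1)$ and $y_*=iP^\kappa/|\Lambda|$. Lemma 1 gives $d(0,y_*)\le Cn$. Since $\kappa/z=\kappa-2$, (8) yields

$$|\Delta(y_*)|\ge2P^\kappa-CnP^{\kappa-1}\ge1$$

for large $n$. With $r=d(0,y_*)+1$, (8) also gives $|\Delta|\le e^{Cn}$ on $\mathbb B_r$. Lemma 3 then implies

$$\alpha\ge\exp(-e^{Cn}).\tag{11}$$

This weak bound is enough, because only its double logarithm will matter. For an admissible word $w$ beginning with $1$, set

$$M(w)=\log^+\Big(\alpha^{-1}\max_{\mathbb B_{r_0+2}}|\Delta\circ\Phi_w|\Big).$$

By (7), (8) and (11), $M(w)\le e^{Cn}$. Since $\Phi_w(K_0)\subset K_1$, we have $|\Delta\circ\Phi_w|\le\alpha$ on $K_0$. Lemma 3 with $r=r_0+2$ gives

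$$\log^+\big(|\Delta\circ\Phi_w|/\alpha\big)\le(1-c)M(w)\quad\text{on }\mathbb B_{r_0+1}.$$

By (7), there is $m_0=m_0(z)$ such that $\Phi_{w'}(\mathbb B_{r_0+2})\subset\mathbb B_{r_0+1}$ for all admissible $w'$ of length $m_0$. Thus $M(ww')\le(1-c)M(w)$ whenever $ww'$ is admissible.

Iterating $O(n)$ times, we obtain $m_1\le Cn$ such that $M(w)\le1$ for all such words of length $m_1$. For these words, Cauchy's estimate makes $\Delta\circ\Phi_w$ Lipschitz on $\mathbb B_{r_0}$ with constant $C\alpha$. By (7), the points coded by $\sigma^{m_1}\omega$ and $\sigma^{m_1}\omega'$ are within $C\theta^m$ of each other. This proves (10). ∎

**Proposition 1.** *For large $n$ there are $D\ne0$ and an integer $\ell\le Cn$ with the following property. If $T=kP$ and $h\ell\le k$, there are points $y^{(0)},\dots,y^{(h)}\in K$, fixed by $G^k$, such that*

$$\big|S_T(\Lambda y^{(j)})-kV(\xi)-jD\big|\le Chn\theta^n|D|\qquad(0\le j\le h).\tag{12}$$

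*Proof.* Take the code of a point of $K_1$ at which $|\Delta|=\alpha$. By (10), it has a prefix $w$ of length $m_1+O(1)$ with $|\Delta(\pi(w0^\infty))|\ge\alpha/2$. For an admissible word $v$, define

$$D(v)=\sum_{i:\,v_i=1}\Delta\big(\pi(\sigma^i(v0^\infty))\big).$$

Let $w'$ be $w$ with its initial $1$ replaced by $0$. Then $D(w)-D(w')=\Delta(\pi(w0^\infty))$. One of these two words, call it $v$, therefore has $|D(v)|\ge\alpha/4$. Put $D=D(v)$ and $\ell=|v|+m_1+n$.

Let $y^{(j)}$ have the periodic code with period word

$$(v\,0^{m_1+n})^j\,0^{k-j\ell}.$$

Starting at any of its symbols $1$, this code agrees with the corresponding shift of $v0^\infty$ for at least $m_1+n$ places. There are at most $Chn$ such symbols in a period. By (10), each changes the sum (9) from $kV(\xi)+jD$ by at most $C\theta^n\alpha\le4C\theta^n|D|$. ∎

## IV. REALIZATION ON CHAOTIC ATTRACTORS

The periodic orbits just constructed are repelling, so they are not seen by a typical initial condition at $a=b$. We make them visible by moving the parameter. For quadratic maps, such instability of natural measures is known from Hofbauer and Keller [17], Thunberg [18], and Dobbs and Todd [19], and the use of almost invariant intervals goes back to Johnson [20]. We prove the version needed for real $z$.

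In this section $n$ is fixed and constants need not be uniform in $n$. Write $g_a$ for the $n$-th renormalization of $f_a$, so that $g=g_b$. We use three standard facts.

**(F1)** Itineraries are monotone in the initial point. In a continuous family of $C^1$ unimodal maps, any sequence that dominates its shifts and lies between two kneading sequences of the family occurs as a kneading sequence at an intermediate parameter [11, Theorem III.1.4].

**(F2)** If $\mathcal K(a)$ is infinite and not periodic, all cycles of $f_a$ are repelling [11,12]. If the critical orbit also avoids a neighborhood of $0$, the map is called a Misiurewicz map. Its itineraries then separate points. For any neighborhood $U$ of $0$, the set of points avoiding $U$ for $t$ steps has measure at most $C\theta^t$. This hyperbolicity estimate persists, with uniform constants, at nearby parameters [21; 12, Ch. III].

**(F3)** Suppose a Misiurewicz map $g_a$ has no cycle of two or more intervals with disjoint interiors containing the critical point. Then it is topologically mixing on its core. It has an absolutely continuous invariant probability $\mu_a$ with positive Lyapunov exponent, and the iterates of every probability density converge to that of $\mu_a$ in $L^1$ [21; 12, Chs. III and V].

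Misiurewicz's hypotheses [21] require smoothness and negative Schwarzian derivative only away from the critical point, and allow any real order $z>1$ there.

**Proposition 2.** *Let $b$ be an accessible band parameter. Let $y^{(0)},\dots,y^{(h)}\in K$ be fixed by $G^k$, and let $\rho_j$ be the uniform measure on the $g$-orbit of $y^{(j)}$. For any probability vector $(\lambda_j)$, there are parameters $a\to b$ at which (F3) applies and*

$$\mu_a\longrightarrow\rho=\sum_j\lambda_j\rho_j\quad\text{weakly}.$$

*Proof.* Fix finitely many continuous test functions and an accuracy. It suffices to find one such $a$, arbitrarily near $b$, for which the integrals against $\mu_a$ and $\rho$ agree to that accuracy.

*Step 1: itineraries determine positions.* Let $\mathcal O$ be the finite support of $\rho$. Given $\varepsilon>0$, there are $m_*$ and a neighborhood of $b$ with this property: if the $g_a$-itinerary of $x$ agrees for $m_*$ symbols with the $g$-itinerary of $y\in\mathcal O$, then $|x-y|<\varepsilon$.

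Otherwise, compactness gives a point $x\ne y$ whose $g$-itinerary agrees with that of $y$ until it hits $0$. It must hit $0$, since itineraries separate points. The approximating orbits then pass arbitrarily near $1$, so a shift of the itinerary of $y$ equals $\mathcal K(b)$. This is impossible because $\mathcal O\subset[-p,p_*]$.

Choose $\varepsilon$ small for the given test functions. By accessibility, choose $b'$ in the resulting neighborhood with $\mathcal K(b')<\mathcal K(b)$. We take it close enough to $b$ that $l>p$ persists between $b'$ and $b$.

*Step 2: kneading sequences.* All points of some interval $(x',1)$, with $x'>p_*$, have $g$-itineraries strictly between $\mathcal K(b')$ and $\mathcal K(b)$. As $K$ is uncountable, we can choose $\xi'\in K$ outside the critical orbit. By mixing, $\xi'$ has a preimage in $(x',1)$. The orbit of this preimage avoids $0$ and $1$. Its largest point lies in $(x',1)$ and strictly exceeds all later points.

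A small closed interval $Y\subset(x',1)$ around that largest point therefore has the following properties, for some $t\ge1$. The intervals $g(Y),\dots,g^t(Y)$ lie strictly to the left of $Y$, and $g^t$ maps $Y$ diffeomorphically onto a neighborhood of $\xi'$. Fix a prefix $Z_0$ of the code of $\xi'$ with $\Phi_{Z_0}(\bar J)\subset g^t(Y)$.

Let $u_j$ be the period word, of length $k$, of the code of $y^{(j)}$. For large $m$, put

$$Z=Z_0\,u_0^{\lfloor m\lambda_0\rfloor}\cdots u_h^{\lfloor m\lambda_h\rfloor}.$$

Let $W$ be the first $t$ itinerary symbols of $Y$, followed by $Z$ with $0$ replaced by $LR$ and $1$ by $RR$.

In any sequence $We_1We_2\cdots$ with $e_i\in\{L,R\}$, each point of $\mathcal O$ is matched for $m_*$ symbols with a frequency that approaches its $\rho$-weight as $m\to\infty$. By Step 1, we can fix $m$ so that every $g_a$-orbit with such an itinerary, for $a$ between $b'$ and $b$, has time averages close to the $\rho$-averages of the test functions.

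Choose $\{e,e'\}=\{L,R\}$ so that $We$ contains an odd number of $R$'s. Then $We'<We$. Define

$$Q_i=We\,(We')^i\,R^\infty\quad(i\ge1),\qquad Q_\infty=We\,(We')^\infty .$$

The two maps $(g^t|_Y)^{-1}\circ\Phi_Z\circ(\pm\psi)$ send $Y\cup\{p\}$ into $Y$, and they prepend $WL$ or $WR$ to an itinerary. The point $p$ has itinerary $R^\infty$. Hence each $Q_i$, $i\le\infty$, is the $g$-itinerary of a point of $Y$.

That orbit lies in $Y$ at the start of each copy of $W$. At all other times it lies in $[-p,p_*]\cup g(Y)\cup\dots\cup g^t(Y)$, a compact set to the left of $Y$. Thus every proper shift of $Q_i$ either begins with $We'$ or is the itinerary of a point of this compact set. Two conclusions follow:

- Each $Q_i$ strictly dominates its proper shifts.
- There is $m'$ such that no proper shift of any $Q_i$ shares its first $m'$ symbols with $Q_\infty$.

By (F1), there are parameters $a^{(i)}$ between $b'$ and $b$ with $\mathcal K(a^{(i)})=Q_i$. Pass to a subsequence converging to some $a^{(\infty)}$. The critical point is not periodic at $a^{(\infty)}$, since otherwise nearby kneading sequences would be finite or periodic. Continuity therefore gives $\mathcal K(a^{(\infty)})=Q_\infty$.

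For parameters near $a^{(\infty)}$, the itineraries of points near $1$ begin with the first $m'$ symbols of $Q_\infty$. The second conclusion above now shows that, for all large $i$ and for $i=\infty$, the critical orbit avoids a fixed interval $(-2\varepsilon_0,2\varepsilon_0)$. By (F2), these are Misiurewicz maps.

For finite $i$, the critical orbit lands on the positive fixed point $p$ of $g_{a^{(i)}}$. In a cycle of intervals as in (F3), every interval would contain $p$. The cycle would then consist of two intervals with common endpoint $p$. This would force $g_{a^{(i)}}(-l)\ge p$, contrary to $l>p$. So (F3) applies, and we write $\mu_i=\mu_{a^{(i)}}$.

*Step 3: the invariant measures.* Every inverse branch of an iterate of $g_{a^{(i)}}$ is defined on all of $(-2\varepsilon_0,2\varepsilon_0)$. The modulus of its derivative is convex, because its Schwarzian derivative is nonnegative. As in [21], the iterates of the uniform density are therefore convex on this interval. Having integral at most one, they are bounded by $1/\varepsilon_0$ on $U=(-\varepsilon_0,\varepsilon_0)$. The density of $\mu_i$ obeys the same bound on $U$.

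Write $|E|$ for Lebesgue measure. The points that avoid $U$ for $s$ steps and then lie in $E$ form a set of measure at most $\min(C\theta^s,C^s|E|)$, by (F2) and the lower bound on the derivative outside $U$. Taking one more preimage changes a measure $v$ to at most $Cv^{1/z}$. Decomposing according to the last visit to $U$, we get

$$\mu_i(E)\le C\sum_{s\ge0}\min\big(\theta^s,C^s|E|\big)^{1/z},$$

uniformly in large $i$. The right side tends to zero with $|E|$. Any weak limit $\mu_\infty$ of the $\mu_i$ is consequently absolutely continuous. It is also invariant under $g_{a^{(\infty)}}$.

Consider an infinite itinerary $I$ of this limit map with $(We')^\infty\le I\le Q_\infty$. It has the form $We_1I'$. If $e_1=e'$, the lower inequality and even parity give $I'\ge(We')^\infty$. If $e_1=e$, the upper inequality and odd parity give the same conclusion. Always $I'\le Q_\infty$. By induction, $I=We_1We_2\cdots$.

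This applies to all points near $1$, apart from preimages of $0$. By (F2), Lebesgue-almost every orbit reaches such a point. Birkhoff's theorem and the choice of $m$ show that $\mu_\infty$ approximates $\rho$ to the required accuracy. So does $\mu_i$ for a suitable large $i$. ∎

*Proof of the Theorem.* Take $n$ large, $b=b_n$ and $k=T_n/2^{n+1}$. Apply Proposition 1 with $h=\min(n,\lfloor k/\ell\rfloor)$. The hypothesis on $T_n$ gives $h\to\infty$. Put

$$A_n=kV(\xi)+\tfrac12hD,\qquad B_n=|D|\sqrt h,\qquad t_j=\operatorname{sgn}(D)\,\frac{j-h/2}{\sqrt h}.$$

By (12), the normalized periodic sums $s_j=(S_{T_n}(\Lambda y^{(j)})-A_n)/B_n$ satisfy

$$\max_j|s_j-t_j|\le Cn^{3/2}\theta^n\longrightarrow0,$$

where $C$ and $\theta$ are the constants of Section III. The grid $\{t_j\}$ has mesh $h^{-1/2}$ and spans $[-\sqrt h/2,\sqrt h/2]$.

Let $X$ have law $\nu$, round it to the nearest grid point, and let $\lambda_j$ be the probability of obtaining $t_j$. The rounded variable tends to $X$ and is bounded in modulus by $|X|+1$. Hence $\nu_n=\sum_j\lambda_j\delta_{s_j}$ converges to $\nu$ weakly, and in all the moments that $\nu$ possesses.

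Now fix $n$ and let $a\to b_n$ as in Proposition 2, with these weights. Let $\mu_a^{(s)}$, $0\le s<2^n$, be the image of $\mu_a$ under $y\mapsto f_a^s(\Lambda(a)y)$. These are the invariant distributions on the individual bands.

At $a=b_n$, the function $S_{T_n}$ is constant along each selected periodic orbit, because the period divides $T_n$. It is also jointly continuous in the point and the parameter. Therefore, for every $s$, the law of $(S_{T_n}-A_n)/B_n$ under $\mu_a^{(s)}$ tends to the same law $\nu_n$.

For fixed $n$ these laws have uniformly bounded support. We can thus choose $a=a_n$, within $\varepsilon_n$ of $b_n$, so that all $2^n$ of them lie within $1/n$ of $\nu_n$ in the Wasserstein distance of order $n$. The same bound holds for their convex combinations. One such combination comes from the invariant measure $2^{-n}\sum_s\mu_{a_n}^{(s)}$ of $f_{a_n}$. Property (i) follows from (F3).

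Finally, by (F2), almost every initial point enters the central interval $\Lambda(a_n)[-1,1]$. Split the initial density according to the entrance time and apply (F3) to each part. As $\tau\to\infty$, the law of $x_\tau$ approaches the convex hull of the $\mu_{a_n}^{(s)}$ in total variation. Hence there is $\tau_n^0$ such that, for all $\tau\ge\tau_n^0$, the law of the normalized sum is within $2/n$ of $\nu_n$ in the same Wasserstein distance. This proves (ii) and (iii). For the finitely many omitted $n$, take any parameter supplied by Proposition 2 within $\varepsilon_n$ of $b_n$. ∎

## V. CONCLUSION

For every real $z>1$, every probability law is a limit of normalized sums of $4^n$ iterates on chaotic attractors with $2^n$ bands. The $q$-Gaussian of index $1+2/(z+1)$ does occur. Yet two parameter sequences that approach each other faster than any prescribed rate can give different values of $q$, and interlacing them gives a sequence with no limit law. No formula $q(z)$ can therefore follow from the order of the maximum and Huberman–Rudnick scaling alone, even if one requires a positive Lyapunov exponent and mixing within each band. There is no conflict with the ordinary central limit theorem, which concerns $T\to\infty$ at a fixed parameter.

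The theorem describes sums on the attractor at specially chosen parameters. We have not estimated the transient $\tau_n^0$, which may be much longer than $T_n$. We make no claim about the particular finite parameter values simulated in [1], about $a=a_c$ itself, or about $z=1$. It would be interesting to know which laws remain possible when the transient is at most $T_n$.

## References

[1] A. A. Saberi, U. Tirnakli and C. Tsallis, *Central limit behavior at the edge of chaos in the z-logistic map*, arXiv:2508.13170.

[2] U. Tirnakli, C. Beck and C. Tsallis, Phys. Rev. E **75**, 040106(R) (2007).

[3] U. Tirnakli, C. Tsallis and C. Beck, Phys. Rev. E **79**, 056209 (2009).

[4] O. Afsar and U. Tirnakli, EPL **101**, 20003 (2013).

[5] L. L. B. Dognini and C. Tsallis, arXiv:2605.08860.

[6] P. Grassberger, Phys. Rev. E **79**, 057201 (2009).

[7] A. Díaz-Ruelas, M. A. Fuentes and A. Robledo, arXiv:1409.7449.

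[8] G. B. Bagci and T. Oikonomou, arXiv:2611.20201.

[9] J.-P. Thouvenot and B. Weiss, Stoch. Dyn. **12**, 1150012 (2012).

[10] B. A. Huberman and J. Rudnick, Phys. Rev. Lett. **45**, 154 (1980).

[11] P. Collet and J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems* (Birkhäuser, 1980).

[12] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).

[13] D. Smania, arXiv:2612.28929.

[14] M. Lyubich, Ann. of Math. **149**, 319 (1999).

[15] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[16] J. Lithner, J. Approx. Theory **77**, 202 (1994).

[17] F. Hofbauer and G. Keller, Commun. Math. Phys. **127**, 319 (1990).

[18] H. Thunberg, Nonlinearity **14**, 323 (2001).

[19] N. Dobbs and M. Todd, *Free energy and equilibrium states for families of interval maps*, arXiv:1512.09245.

[20] S. D. Johnson, Commun. Math. Phys. **110**, 185 (1987).

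[21] M. Misiurewicz, Publ. Math. IHÉS **53**, 17 (1981).
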